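\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\DD}{\mathbb D}
\newcommand{\VE}{\mathsf{VE}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\hol}{hol}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Pair}{Pair}

\begin{document}

\title[Integrability of representations of arbitrary length]{Obstructions to the integrability of representations up to homotopy of arbitrary length}
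\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cabrera, Brahic and Ortiz proved that a $\mathcal{VB}$-algebroid, or equivalently a $2$-term representation up to homotopy of a Lie algebroid $A$, is integrable exactly when $A$ is integrable and its periods over $2$-spheres vanish. We extend this to every length. For $n\ge3$, an $n$-term representation up to homotopy of an arbitrary Lie algebroid integrates to a finite-dimensional, $(n-1)$-truncated, \'etale higher Lie groupoid if and only if its periods over $n$-spheres vanish. Integration to a Hausdorff Lie groupoid with $c$-connected source fibres is governed by $n-c$ successive obstructions, which reduce to the periods when $c=n-1$. Examples show that these bounds are optimal.
\end{abstract}

\maketitle

\section{Introduction}

Representations up to homotopy let Lie algebroids and Lie groupoids act on complexes of vector bundles \cite{AC1,AC2}. Those of a groupoid can be differentiated to those of its algebroid \cite{AS1}, but not every infinitesimal one arises in this way. In length two the situation is understood. The objects are then split $\mathcal{VB}$-algebroids and $\mathcal{VB}$-groupoids \cite{GM1,GM2}, and Cabrera, Brahic and Ortiz \cite{CBO} showed that a $\mathcal{VB}$-algebroid over $A$ is integrable if and only if $A$ is integrable and the periods of its curvature over all $A$-spheres of dimension two vanish (see also \cite{BO}).

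For longer complexes, iterated integrals give a representation of the infinite-dimensional groupoid $\Pi_\infty(A)$ of $A$-simplices \cite{I,BS,AS2}. Holtrop and Pedregal \cite{HP} recently showed that in length $n$ it factors through the diffeological $n$-groupoid $\Pi_n(A)$. Finite-dimensional integration of representations up to homotopy is among the open directions listed in \cite{CdH}. The aim of this paper is to find its obstructions in every length.

To an $n$-term representation $E$ and a Lie algebroid morphism $\sigma:TS^n\to A$ we attach an iterated integral $\Per_\sigma(E)$, which for $n=2$ is the period of \cite{CBO}. Our main result is Theorem \ref{thm:main}: \emph{$E$ integrates to an $(n-1)$-truncated \'etale higher Lie groupoid if and only if all its periods vanish and, when $n=2$, $A$ is integrable.} No regularity or connectivity is assumed, and for $n\ge3$ the algebroid need not be integrable. If one more level is allowed, every $E$ integrates (Corollary \ref{cor:all}).

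One may instead insist on an ordinary Lie groupoid $G$. If $G$ is Hausdorff with $c$-connected source fibres, Theorem \ref{thm:lie} gives a complete list of $n-c$ successive obstructions; as usual, the later ones depend on earlier choices. For $c=n-1$ the periods are the only obstruction, and the integration is unique up to homotopy. The literal extension of \cite{CBO}, that vanishing periods always suffice for integration to the Weinstein groupoid $\G(A)$, is false for every $n\ge3$. It fails even for representations that are trivial on every leaf (Example \ref{ex:leaf}). The number $n-c$ cannot be lowered (Example \ref{ex:sharp}).

Several ingredients come from earlier work. The double complex of Section \ref{sec:double} is that of van Est and Crainic \cite{C} (see also \cite{LM}), and \cite{C} contains the period criterion for a single cocycle. Part (c) of Theorem \ref{thm:lie} is a variant of the van Est theorem of \cite{AS1}. The case $c=n$, where nothing is obstructed, was anticipated in \cite{La} and is close to Nuiten's van Est theorem for derived stacks \cite{N}. Our higher groupoids extend the \'etale Lie $2$-groupoids of Tseng and Zhu \cite{TZ,Z}. Their construction uses gauge transformations of $A$-simplices, as in \cite{SS}, and extension from degeneracy loci, as in \cite{CdH}.

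Section 2 contains background and the definition of the periods. Section 3 treats Lie groupoids and gives the counterexamples. Section 4 constructs the higher groupoids and proves the main theorem.

\section{Background material about representations up to homotopy}

Manifolds are Hausdorff and second countable, except that the arrow space of a Lie groupoid is assumed Hausdorff only when we say so. Signs follow the Koszul rule. We fix a Lie algebroid $A\to M$ and an integer $n\ge2$. An \textbf{$n$-term} bundle is a graded vector bundle $E=E^{1-n}\oplus\dots\oplus E^0$. The word \emph{representation} always means unital representation up to homotopy.

\subsection{Representations and their differentiation}
A representation of $A$ on $E$ is a differential
\[D=\partial+\nabla+\omega_2+\dots+\omega_n\]
making $\Omega(A;E)$ a dg module over $\Omega(A)$. Here $\omega_k$ is a $k$-form with values in endomorphisms of degree $1-k$.

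Let $X$ be a simplicial manifold with $X_0=M$, and $(C(X),\delta)$ its dg algebra of normalized smooth cochains. A representation $F$ of $X$ on $E$ is a differential making $C(X;E)=\Gamma(E)\otimes_{C^\infty(M)}C(X)$ a right dg module. Equivalently \cite{AC2,AS2}, it consists of maps $F_k(\xi):E_{x_k}\to E_{x_0}$ of degree $1-k$, depending smoothly on the simplex $\xi\in X_k$ with vertices $x_i$, such that
\begin{equation}\label{eq:rep}
\sum_{j=1}^{k-1}(-1)^jF_{k-1}(d_j\xi)=\sum_{j=0}^k(-1)^jF_j(\xi_{0\dots j})F_{k-j}(\xi_{j\dots k}).
\end{equation}
On degenerate simplices, $F_1=\id$ and $F_k=0$ for $k\ge2$. We write $\Hom(F,F')$ for the complex of module maps. A morphism is a $0$-cocycle $\psi$. It has components $\psi_k(\xi)$ of degree $-k$ and is invertible if $\psi_0$ is.

Let $G$ be a Lie groupoid with algebroid $A$. We write points of the nerve $G_p$ as tuples $(u_0,\dots,u_p)$ in one source fibre, modulo right translation, and put $E_u=E_{\mathbf t(u)}$. Differentiating in $u_1,\dots,u_p$ at $u_0$ and antisymmetrizing gives the van Est morphism of dg algebras $\VE:C(G)\to\Omega(A)$. The differentiation of \cite{AS1} is extension of scalars,
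\[\Psi F=C(G;E)\otimes_{C(G)}\Omega(A).\]
It depends only on the germ of $F$ along $M$. We say that $E$ \textbf{integrates to $G$} if $E\cong\Psi F$ for some $F$.

\subsection{The van Est double complex}\label{sec:double}
Let $G$ be Hausdorff and $E$ a representation of $A$. Let $\M$ be the space of cochains $\beta(v;u_0,\dots,u_p)$, $p\ge0$, on $G_{p+1}$ which are $E_v$-valued differential forms in $v$ along the source fibres, and which vanish whenever $u_i=u_{i+1}$ for some $i$. Its differential is $\DD=D+\delta$, where $D$ acts on $v$ and $\delta$ on the $u_i$. Cup product in the $u_i$ makes $\M$ a right dg $C(G)$-module. There are two $C(G)$-linear maps out of $\M$:
\begin{itemize}
\item $\ev:\M\to C(G;E)$ takes the part of form degree zero and sets $v=u_0$. It satisfies $\ev D=\partial\ev$, but is not a chain map.
\item $r:\M\to\Omega(A;E)$ applies $\VE$ in the $u_i$, with $v$ as a parameter, and pulls the resulting form in $(v,u)$ back to the diagonal. Both steps are chain maps.
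\end{itemize}

\begin{lemma}\label{lem:r}
For every representation $F$ of $G$, the map $r_*:\Hom(F,\M)\to\Hom(\Psi F,E)$ is a surjective quasi-isomorphism.
\end{lemma}
\begin{proof}
The target is $\Hom_{C(G)}(F,\Omega(A;E))$, and $F$ is projective as a graded module. The map $r$ is onto, as one sees on cochains independent of $u_0$. So it suffices to give $\ker r$ a finite filtration whose quotients are contractible dg modules.

Filter both sides of $r$ by form degree plus $E$-degree. A quotient of $\ker r$ has differential $\pm\delta$ and consists of the cochains whose component with $p=0$ vanishes at $v=u_0$. On such cochains the operator
\[(\chi\beta)(v;u_0,\dots,u_{p-1})=\beta(v;v,u_0,\dots,u_{p-1})\]
is $C(G)$-linear and satisfies $\delta\chi+\chi\delta=1$.
\end{proof}

\subsection{Parallel transport and periods}
Let $W$ be a representation of $T(I\times Q)$, where $I=[0,1]$, and let $\iota$ be contraction with $\partial_t$. Let $T(t,t')$ be the evolution operator of
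\[\nabla_t\beta+\iota(\omega_2+\omega_3+\cdots)\beta=0,\]
acting on $W$-valued forms on the slices $\{t\}\times Q$. Since $D^2=0$, it is a chain map, and using it as a gauge turns $D$ into $D|_{t=0}+dt\,\partial_t$. Hence $h\alpha=\int_0^1T(1,t)(\iota\alpha)|_t\,dt$ satisfies
\begin{equation}\label{eq:h}
Dh\alpha+hD\alpha=\alpha|_{t=1}-T(1,0)\,\alpha|_{t=0}.
\end{equation}
Apply this to the radial contraction of a convex set $Q$ to a point $y$. We obtain a chain map $T_y:W_y\to\Omega(Q;W)$ and an operator $h_y$ with
\begin{equation}\label{eq:radial}
Dh_y+h_yD=1-T_y\ev_y,\qquad \ev_yT_y=1,\qquad \ev_yh_y=0.
\end{equation}
They are smooth in parameters and commute with pull-back by affine maps.

Fix a smooth map $\varrho:I\times I^{n-1}\to S^n$ of degree one sending the boundary to the base point. An \textbf{$A$-sphere} is a Lie algebroid morphism $\sigma:TS^n\to A$; let $x\in M$ be the image of the base point. If $G$ integrates $A$, these are the same as smooth based maps $S^n\to\mathbf s^{-1}(x)$.

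\begin{definition}
The \textbf{period} of an $n$-term representation $E$ along $\sigma$ is
\[\Per_\sigma(E)=\int_{I^{n-1}}T(1,0)\ \in\Hom(E^0_x,E^{1-n}_x),\]
where $T$ is computed for $\varrho^*\sigma^*E$.
\end{definition}
If $\hol$ denotes parallel transport for $\nabla$, the integrand is the finite sum
\[\sum(-1)^l\int_{1\ge t_1\ge\dots\ge t_l\ge0}\hol_{1,t_1}\,\iota\omega_{k_1}(t_1)\,\hol_{t_1,t_2}\cdots\iota\omega_{k_l}(t_l)\,\hol_{t_l,0}\,dt_1\cdots dt_l\]
over all $l\ge1$ and $k_i\ge2$ with $\sum(k_i-1)=n-1$. For $n=2$ this is, up to sign, the period of \cite{CBO}.

Put $W=\Hom(E_x,\sigma^*E)$, and for $\alpha\in\Omega(S^n;W)$ of degree one put $\langle\alpha\rangle_\sigma=\int_{I^{n-1}}h\varrho^*\alpha$. For $\beta$ of degree zero,
\begin{equation}\label{eq:per}
\langle D\beta\rangle_\sigma=-\Per_\sigma(E)\circ\ev\beta,
\end{equation}
where $\ev$ is taken at the base point. Indeed, apply \eqref{eq:h} to $\varrho^*\beta$. The top component of $Dh\varrho^*\beta$ is the de Rham differential of a component of $h\varrho^*\beta$, because $W$ vanishes below degree $1-n$. This component vanishes on $\partial I^{n-1}$, so Stokes' theorem gives \eqref{eq:per}.

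\section{Integrability to Lie groupoids}

\subsection{General theory of obstructions}\label{sec:general}
Let $G$ be Hausdorff. A module map $\eta:C(G;E)\to\M$ is given by kernels $\eta_p(v;u_0,\dots,u_p)$ with values in $\Hom(E_{u_p},E_v)$. It has \textbf{order} $\ge p$ if $\eta_j=0$ for $j<p$. Let $K_p$ be the complex of kernels $\eta_p$ with $\ev\eta_p=0$. It is graded by form degree plus $\Hom$-degree, and its differential is $\eta\mapsto D\eta\mp\eta\partial$.

A \textbf{splitting} is a module map $\varphi:C(G;E)\to\M$ of degree zero with $\ev\varphi=\id$. Splittings exist: extend $\id_E$ from the units to a section $\varphi_0(v;u_0)$ over $G$. The operator $D_\varphi=\ev\DD\varphi$ satisfies the Leibniz rule, and its part of order zero is $\partial$. The \textbf{curvature}
\[\Theta=\DD\varphi-\varphi D_\varphi\]
is a module map with $\ev\Theta=0$. We call $\varphi$ \textbf{flat} if $\Theta=0$.

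\begin{proposition}\label{prop:split}
$E$ integrates to $G$ if and only if it has a flat splitting.
\end{proposition}
\begin{proof}
If $\Theta=0$, then $\varphi D_\varphi^2=\DD^2\varphi=0$. So $D_\varphi$ is a representation $F$, and $\varphi:F\to\M$ is a morphism. The morphism $r_*\varphi:\Psi F\to E$ has zeroth component $\id$, so it is invertible.

Conversely, Lemma \ref{lem:r} lifts an isomorphism $\Psi F\to E$ to a morphism $\varphi:F\to\M$. The module map $\ev\varphi$ is invertible, because its zeroth component is. The splitting $\varphi(\ev\varphi)^{-1}$ has a dg submodule as image, so it is flat.
\end{proof}

\begin{lemma}\label{lem:obs}
If $\Theta$ has order $\ge p$, then $\Theta_p$ defines a class $o_p(\varphi)\in H^{1-p}(K_p)$. This class vanishes if and only if changing $\varphi_p$ can make $\Theta$ of order $\ge p+1$. The class $o_0$ is independent of $\varphi$.
\end{lemma}
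\begin{proof}
We have $\DD\Theta+\Theta D_\varphi=-\varphi D_\varphi^2$. Applying $1-\varphi\ev$ gives
\[(1-\varphi\ev)\DD\Theta+\Theta D_\varphi=0.\]
Since $\ev D\Theta_p=\partial\ev\Theta_p=0$, the part of order $p$ says that $\Theta_p$ is a cocycle.

Replacing $\varphi$ by $\varphi+\eta$, with $\eta\in K_p^{-p}$, adds
\[\DD\eta-\eta D_\varphi-(\varphi+\eta)\ev\DD\eta\]
to $\Theta$. The last term has order $\ge p+1$, so $\Theta_p$ changes by the coboundary of $\eta$. This gives both remaining claims.
\end{proof}

Since $K_p$ lies in degrees $\ge1-n$, a curvature of order $>n$ is zero. Thus $E$ integrates to $G$ exactly when $o_0,\dots,o_n$ can be made to vanish in turn.

\begin{remark}\label{rem:germ}
Every $A$ has a local Lie groupoid $U$ \cite{CF}. Sections \ref{sec:double} and \ref{sec:general} apply unchanged to germs along the units of $U$. In that case every $K_p$ is acyclic: apply \eqref{eq:h} to the contraction of $v$ to $u_0$ along geodesics of a right-invariant metric. So every $E$ has a germ of flat splitting.
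\end{remark}

\subsection{Computing the obstructions}
The next lemma requires neither local triviality of the submersion nor constant rank of $\partial$.

\begin{lemma}\label{lem:fibre}
Let $\pi:Y\to N$ be a submersion with a section $\varepsilon$ and with $c$-connected fibres, $c\ge1$. Let $Z\subset N$ be closed, and let $W$ be a representation of $\ker d\pi$ in degrees $\ge a$. Let $K$ be the complex of fibrewise $W$-valued forms that vanish on $\pi^{-1}(Z)$ and whose part of form degree zero vanishes on $\varepsilon(N)$.
\begin{enumerate}
\item[(a)] $H^j(K)=0$ for $j\le a+c$.
\item[(b)] If $Z=\emptyset$, a class in $H^{a+c+1}(K)$ is zero if it is zero on every fibre.
\item[(c)] On a fibre, such a class is represented by a closed $(c+1)$-form with values in the flat bundle $W^a\cap\ker\partial$. It is zero if the integrals of this form over based spheres vanish.
\end{enumerate}
\end{lemma}
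\begin{proof}
Let $\mathcal W$ be the complex of sheaves on $Y$ of fibrewise forms vanishing over $Z$. Let $\mathcal F^l$ be the cohomology sheaves of the complex of sections of $(\varepsilon^*W,\partial)$ vanishing on $Z$. In particular, $\mathcal F^a$ is a subsheaf of the sections of $\varepsilon^*W^a$.

In a chart $V\times B$ for $\pi$, with $B$ a ball, \eqref{eq:radial} shows that evaluation at any point of $B$ is a quasi-isomorphism. The cohomology sheaves of $\mathcal W$ are therefore locally pulled back from $N$. As the fibres are simply connected, continuation along paths starting at $\varepsilon$ identifies them with $\pi^{-1}\mathcal F^l$. Since $K$ is the complex of global sections of a subcomplex of fine sheaves, we get a spectral sequence
\[H^q(Y,\varepsilon(N);\pi^{-1}\mathcal F^l)\Longrightarrow H^{q+l}(K).\]

Let $\omega_\pi$ be the relative dualizing complex. For any sheaf $\mathcal F$ of vector spaces on $N$, the isomorphism $\pi^!\mathcal F\cong\pi^{-1}\mathcal F\otimes\omega_\pi$ and Verdier duality \cite[\S\S3.1, 3.3]{KS} give
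\[R\Gamma(Y;\pi^{-1}\mathcal F)=R\Hom(R\pi_!\omega_\pi,\mathcal F),\]
compatibly with restriction to fibres. The cohomology sheaf $\mathcal H_q$ of $R\pi_!\omega_\pi$ in degree $-q$ has stalks $H_q(\pi^{-1}(y);\R)$. The section splits off $\mathcal H_0=\R_N$, and the complement lies in degrees $\le-c-1$. So $H^q(Y,\varepsilon(N);\pi^{-1}\mathcal F)$ is zero for $q\le c$ and equals $\Hom(\mathcal H_{c+1},\mathcal F)$ for $q=c+1$. This proves (a) and shows that
\[H^{a+c+1}(K)=\Hom(\mathcal H_{c+1},\mathcal F^a).\]

Such a morphism sends local sections of $\mathcal H_{c+1}$ to local sections of the vector bundle $\varepsilon^*W^a$. Its restrictions to the fibres record the values of these sections at points, which proves (b).

On one fibre, the forms with values in $W^a\cap\ker\partial$ make up a subcomplex with the same lowest cohomology sheaf. So (c) follows from the same spectral sequence and the theorems of de Rham and Hurewicz.
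\end{proof}

\begin{theorem}\label{thm:lie}
Let $G$ be a Hausdorff Lie groupoid with algebroid $A$ and $c$-connected source fibres, $1\le c\le n$. Let $E$ be an $n$-term representation of $A$.
\begin{enumerate}
\item[(a)] $E$ integrates to $G$ if and only if some splitting has curvature of order $\ge n-c$, that is, if and only if $o_0,\dots,o_{n-c-1}$ can be made to vanish in turn.
\item[(b)] If $c=n-1$, then $E$ integrates to $G$ if and only if $\Per_\sigma(E)=0$ for all $A$-spheres $\sigma:TS^n\to A$.
\item[(c)] If $c\ge n-1$, then $\Psi:H^0\Hom(F,F')\to H^0\Hom(\Psi F,\Psi F')$ is bijective for all $n$-term representations $F,F'$ of $G$.
\end{enumerate}
\end{theorem}
\begin{proof}
Apply Lemma \ref{lem:fibre} to the submersion $G_{p+1}\to G_p$ that forgets $v$. The section is $v=u_0$, the set $Z$ consists of the degenerate simplices, and $W=\Hom(E_{u_p},E_v)$. We get
\begin{equation}\label{eq:van}
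H^j(K_p)=0\qquad\text{for }j\le 1-n+c.
\end{equation}
So $o_p=0$ for $p\ge n-c$, and (a) follows from Proposition \ref{prop:split} and Lemma \ref{lem:obs}.

For (b), only $o_0\in H^1(K_0)$ remains. It is the class of the coboundary of any $\varphi_0$ with $\ev\varphi_0=\id$. By \eqref{eq:per}, the functional $\langle\,\cdot\,\rangle_\sigma$ is well defined on $H^1(K_0)$ and takes the value $-\Per_\sigma(E)$ on $o_0$. On the representative given by Lemma \ref{lem:fibre}(c), it is the ordinary integral over $\sigma$. By Lemma \ref{lem:fibre}(b) and (c), $o_0=0$ exactly when all periods vanish.

For (c), put $E=\Psi F'$ and lift $\id_E$ to a morphism $\varphi:F'\to\M$ by Lemma \ref{lem:r}. As $\ev\varphi$ is invertible, $\M=\varphi(F')\oplus\ker\ev$ as graded modules. Filtering $\Hom(F,\M/\varphi F')$ by order gives complexes of the type $K_p$, shifted up by $p$. By \eqref{eq:van}, its cohomology vanishes in degrees $\le0$. Hence $H^0\Hom(F,F')\cong H^0\Hom(F,\M)$. Composing with $r_*$ gives $\Psi$, and Lemma \ref{lem:r} finishes the proof.
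\end{proof}

\subsection{Examples}
For a closed form $\omega\in\Omega^n(A)$, let $E_\omega$ have generators $\epsilon_0,\epsilon_1$ of degrees $0$ and $1-n$, with $D\epsilon_0=\epsilon_1\omega$ and $D\epsilon_1=0$. Suppose $E_\omega$ integrates to some Lie groupoid. Pull back to $\G(A)$ and normalize the isomorphism $\Psi F\cong E_\omega$ so that its zeroth component is $\id$. Then $F_0=0$, $F_1$ is the trivial action, $F_n$ is a cocycle, and $[\omega]=\pm[\VE F_n]$. So $[\omega]$ lies in the image of $H^n(\G(A))$.

\begin{example}[Trivial on every leaf, but not integrable]\label{ex:leaf}
Let $M=(\R^n\times\R)\setminus\{0\}$, with coordinates $(z,y)$, and let $A$ be the foliation by the level sets of $y$. Choose a function $f$ supported in the open unit ball with integral one, and put
\[\omega=y^{-1}|y|^{-n}f(z/|y|)\,dz_1\cdots dz_n\quad(y\neq0),\qquad\omega=0\quad(y=0).\]
This form is smooth on $M$ and exact on each leaf. So $E_\omega$ is isomorphic to $E_0$ on each leaf, and its periods vanish. However, $\omega=d_A\eta$ would give $\int_{|z|=1}\eta=1/y$ for $0<|y|<1$, whereas this integral is smooth at $y=0$. So $[\omega]\ne0$.

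For $n\ge3$ the leaves are $(n-2)$-connected and $\G(A)=M\times_\R M$. This groupoid is Hausdorff, and it has no cohomology in positive degrees because $M\to\R$ has a section. Hence $E_\omega$ integrates to no Lie groupoid.

For $n=2$, $\G(A)$ is not Hausdorff. Its \'etale surjection onto $M\times_\R M$ is bijective over the dense set $y\ne0$, so all smooth cochains descend, and the same conclusion holds. The Hausdorff hypothesis in Theorem \ref{thm:lie} is therefore necessary. It is also implicit in the passage from $\mathcal{VB}$-groupoids to representations in \cite[\S4]{CBO}: here the $\mathcal{VB}$-algebroid is integrable, but its integration has no splitting.
\end{example}

\begin{example}[The last obstruction is needed]\label{ex:sharp}
Let $c,p\ge1$ and $n=c+1+p$. The groupoid $G=\Pair(S^{c+1})\times\R^p$ has $c$-connected source fibres and transitive algebroid $A=TS^{c+1}\times\R^p$. Put $\omega=\mathrm{vol}\wedge\theta$, where $\theta$ generates $\wedge^p(\R^p)^*$. Then $[\omega]\neq0$, while $H^n(G)$ is the degree $n$ cohomology of the group $\R^p$, which is zero. So $E_\omega$ does not integrate.

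A multiple $f$ of the determinant is a cocycle in $C^p(G)$ with $\VE f=\theta$. Lemma \ref{lem:r}, with trivial coefficients, gives $\theta-f=\DD\beta$. For the appropriate sign, the splitting
\[\varphi(\epsilon_1)=\epsilon_1,\qquad\varphi(\epsilon_0)=\epsilon_0\pm\epsilon_1\mathrm{vol}\,\beta\]
has $\Theta(\epsilon_0)=\epsilon_1\mathrm{vol}\,f$ and $\Theta(\epsilon_1)=0$. This curvature has order $p=n-c-1$, so the bound in Theorem \ref{thm:lie}(a) is optimal. Since $o_0=0$, the periods vanish. Taking $p=1$ shows that the connectivity in (b) is optimal too.
\end{example}

\section{Integrating to higher Lie groupoids}

\subsection{\'Etale integrations}
Now $A$ is arbitrary. Fix a local Lie groupoid $U$ for $A$. We identify it with a neighbourhood of the zero section of $A$, with the bundle projection as source map.

\begin{definition}
An \textbf{\'etale integration} of $A$ is a simplicial manifold $X$ with $X_0=M$, together with an isomorphism of its germ along $M$ with the germ of the nerve of $U$. The horn maps $X_k\to\Lambda^k_jX$ are required to be surjective submersions for $k=1$ and surjective local diffeomorphisms for $k\ge2$.

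We call $X$ \textbf{$m$-truncated} if its simplicial homotopy groups $\pi_k(X,x)$ vanish for all $k>m$ and $x\in M$. For $m=1$ we also require its fundamental groupoid to be a Lie groupoid onto which $X_1$ maps by a local diffeomorphism.
\end{definition}

Such an $X$ is a Lie $\infty$-groupoid in the sense of \cite{H}. It is a \emph{Lie $n$-groupoid} if the horn maps are bijective for $k>n$. For $m\ge2$, the analogue of the extra condition is automatic: $m$-simplices modulo homotopy form an \'etale space over a horn space. So an $m$-truncated $X$ is a Hausdorff presentation of a possibly non-Hausdorff Lie $m$-groupoid. Example \ref{ex:leaf} shows why such presentations are needed. Since $\Psi$ depends only on germs, it makes sense to say that $E$ integrates to $X$.

Let $\Pi_k$ be the set of Lie algebroid morphisms $a:T\Delta^k\to A$. We write $\bar a$ for the base map and $e_i$ for the vertices of $\Delta^k$. Locally, $a$ is the logarithmic derivative of a map $f$ into a source fibre of $U$, its \emph{development}, which is unique up to right translation. A \textbf{gauge transformation} of $a$ is a map $g:\Delta^k\to U$, close to the units, with $\mathbf s g=\bar a$; thus it is a small section of $\bar a^*A$. The simplex $g\cdot a$ is the one with local developments $gf$.

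\begin{lemma}\label{lem:gauge}
\begin{enumerate}
\item[(a)] $\Pi$ is a Kan complex.
\item[(b)] Let $a_v,a'_v$ be smooth families in $\Pi_k$ that agree at $v_0$. Let $w_v\in U$ be a smooth family of arrows from $\bar a_v(e_j)$ to $\bar a'_v(e_j)$, with $w_{v_0}$ a unit. Near $v_0$ there is a unique smooth family of gauge transformations $g_v$, trivial at $v_0$, with $a'_v=g_v\cdot a_v$ and $g_v(e_j)=w_v$.
\item[(c)] Every $a\in\Pi_k$ lies in a smooth family $a_y$ with $\bar a_y(e_j)=y$, where $y$ ranges over an open subset of $M$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We use that smooth simplices in a manifold form a Kan complex, and that a transitive algebroid over a base with $\pi_2=0$ is integrable \cite{CF}. A horn lies over one leaf $L$. Extend its base map to a map into $L$ from a convex neighbourhood of $\Delta^k$. The pull-back of $A|_L$ along this map is integrable. The horn lifts to a source fibre of the integration, where it can be filled.

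(b) Near $t_0\in\Delta^k$, let $f_v,f'_v$ be the developments equal to units at $t_0$. The local solutions are exactly $f'_v\,g_v(t_0)\,f_v^{-1}$. So solutions are unique and can be continued along paths. By compactness they stay close to the units for $v$ near $v_0$, and they are single-valued because $\Delta^k$ is simply connected.

(c) Contract $\Delta^k$ to $e_j$. By (b) and compactness, $a$ is obtained from a constant simplex by finitely many gauge transformations, each trivial at $e_j$. Extend each of them to a family of sections of $A$, parametrized by $t\in\Delta^k$ and zero at $t=e_j$. Apply these in turn to the constant simplex at $y$.
\end{proof}

Call two families through $a$ \emph{equivalent} if they differ by gauge transformations that are trivial at $v_0$ and at the vertices. Choose $j$ and $a_y$ as in (c). By (b), every family through $a$ is uniquely of the form $g_v\cdot a_{y(v)}$ with $g_v(e_j)$ a unit. Its equivalence class is described by
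\[\nu(v)=\bigl(y(v),(g_v(e_i))_{i\ne j}\bigr).\]
This is an arbitrary germ of map into the germ $N_a$ of the manifold of tuples $(y,(w_i)_{i\neq j})$ with $\mathbf s(w_i)=\bar a_y(e_i)$. So $N_a$ classifies families through $a$ up to equivalence. In particular it is independent of choices and functorial for faces and degeneracies.

A family is \textbf{versal} at $v_0$ if $\nu$ is a local diffeomorphism there. This is an open condition, because moving $v_0$ changes $\nu$ only by right translations of the $w_i$. Using the coordinates based at $e_j$, we see:
\begin{itemize}
\item[(N)] For $k=1$, both vertex maps $N_a\to M$ are submersions. For $k\ge2$, $N_a$ is isomorphic to the space of compatible tuples in the $N_{d_ia}$, $i\ne j$.
\end{itemize}

\begin{proposition}\label{prop:X}
There is an \'etale integration $X$ of $A$ with a smooth simplicial map $\gamma:X\to\Pi$ that is versal at every point.
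\end{proposition}
\begin{proof}
At first we allow uncountably many components and require in addition:
\begin{itemize}
\item[($*$)] For $k\ge1$, every lift to $X$ of the boundary of $a\in\Pi_k$ extends to a lift of $a$.
\end{itemize}
Let $X_1$ be the disjoint union of a small neighbourhood of $M$ in $U$, with $\gamma$ given by radial paths, and of the domain of one versal family through each $a\in\Pi_1$.

Let $k\ge2$, and suppose that $X$ is defined below degree $k$. By versality, the germ of $X$ at $\xi$ is $N_{\gamma\xi}$, compatibly with faces and degeneracies. By (N) and Lemma \ref{lem:gauge}(a), the horn space $H=\Lambda^k_0X$ is a manifold, locally isomorphic to the germs $N_a$.

\emph{Local charts.} Let $a\in\Pi_k$, with boundary lifted to $(\xi_0,\dots,\xi_k)$. The face maps of $N_a$ give compatible germs $\xi_i(\nu)\in X_{k-1}$. Take a versal family $a'_\nu$ over $N_a$. Its $i$th face is equivalent to $\gamma\xi_i(\nu)$, and by uniqueness the gauge transformations involved agree on common faces.

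Smooth sections of a vector bundle given on finitely many coordinate subspaces, and agreeing on intersections, extend smoothly by inclusion--exclusion. With a partition of unity on $\Delta^k$, our gauge transformations therefore extend to $N_a\times\Delta^k$, trivially over the base point of $N_a$. Applying the extension to $a'_\nu$ gives a versal family through $a$ whose faces are exactly the $\gamma\xi_i(\nu)$. We put the domain of one such family into $X_k$ for every $a$ and every lift of its boundary. This ensures ($*$).

\emph{Degeneracies.} The simplicial identities define maps $s_i:X_{k-1}\to H$. They are closed embeddings, since each has a face map as left inverse. The same identities show that a degenerate simplex is determined by its horn. So every point $\ell$ of the closed set $L=\bigcup_is_iX_{k-1}$ has a well-defined missing face and a well-defined degenerate filler $a\in\Pi_k$.

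Choose the family $a_y$ to have the same degeneracies as $\ell$. In $(H,\ell)\cong N_a$, the submanifolds $s_iX_{k-1}$ through $\ell$ are then the coordinate subspaces $w_i=w_{i+1}$, with $w_j$ read as a unit. Include them in the extension argument above. We obtain near $\ell$ a family of fillers that equals the degenerate one on $L$.

Two such local families have the same horns, so by (N) they are equivalent near each common point of $L$. Their missing faces in $X_{k-1}$ are then equal, by versality. By uniqueness, the gauge transformation between them is trivial on $\partial\Delta^k$ and over $L$. Multiplying these transformations by cut-off functions, we glue the families one at a time along a locally finite cover. The result is a versal family over a neighbourhood of $L$ in $H$. We add this neighbourhood to $X_k$ as the target of the degeneracies, which completes the induction.

A horn in $X$ can be filled: fill its image in $\Pi$, then use ($*$) first for the missing face and then for the filler. The horn maps have the required local form by (N). Near $M$, the vertices of the development of $\gamma(\xi)$ identify $X$ with the nerve of $U$.

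Finally we restore second countability. Start with the components that meet $M$. Repeatedly add countably many components so as to include all faces and degeneracies and to fill all horns present. This is possible because the horn maps are open and the horn spaces at each stage are Lindel\"of. The union of these stages is the required $X$.
\end{proof}

\subsection{Holonomy}
We need the higher holonomy of \cite{I,BS,AS2} together with a comparison property. Both follow from Section \ref{sec:general}, applied to the pair groupoid of a simplex.

\begin{lemma}\label{lem:can}
A representation of $T\Delta^k$ has a canonical flat splitting $\varphi^{\rm can}$ over $\Pair(\Delta^k)$, with associated representation $F^{\rm can}$. For any other flat splitting $\varphi'$, with associated representation $F'$, there is a canonical morphism $\psi:F'\to F^{\rm can}$ with $\psi_0=\id$. These constructions are smooth in parameters and commute with pull-back by affine maps.
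\end{lemma}
\begin{proof}
By \eqref{eq:radial}, $h_{u_0}$ contracts every $K_p$. Start with $\varphi_0=T_{u_0}$, and for $p=1,\dots,n$ subtract $h_{u_0}\Theta_p$ as in Lemma \ref{lem:obs}. This defines $\varphi^{\rm can}$.

The complex $\Hom(F',\M/\varphi^{\rm can}F^{\rm can})$ is filtered with quotients $K_p$. Applying $h_{u_0}$ order by order gives $\kappa$ of degree $-1$, with $\ev\kappa=0$, such that $\varphi'-\DD\kappa-\kappa D_{\varphi'}$ takes values in the image of $\varphi^{\rm can}$. Write this morphism as $\varphi^{\rm can}\psi$. Applying $\ev$ gives $\psi_0=\id$. Every operation used is smooth in parameters and natural for affine maps.
\end{proof}

For a representation $E$ of $A$ and $a\in\Pi_k$, put $\Hol_k(a)=F_k^{\rm can}(e_0,\dots,e_k)$, computed for $a^*E$. By naturality under faces and degeneracies, $\Hol$ is a representation of $\Pi$, smooth in families.

\begin{lemma}\label{lem:diff}
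The representation $\gamma^*\Hol$ of $X$ integrates $E$.
\end{lemma}
\begin{proof}
Take a germ of flat splitting $\varphi'$ over $U$ (Remark \ref{rem:germ}). Its representation $F'$ satisfies $\Psi F'\cong E$. For $\xi\in X_k$ near $M$, pull $\varphi'$ back along the development of $\gamma(\xi)$, and evaluate the morphism of Lemma \ref{lem:can} at $(e_0,\dots,e_k)$. By naturality, these values form an isomorphism of germs $F'\to\gamma^*\Hol$.
\end{proof}

\begin{lemma}\label{lem:bdry}
Let $E$ be an $n$-term representation whose periods vanish. If $n=2$, assume that $A$ is integrable. Then $\Hol_n(a)$ depends only on the boundary of $a\in\Pi_n$.
\end{lemma}
\begin{proof}
Let $b$ be the barycentre of $\Delta^n$ and $t_i$ the barycentric coordinates. Normalizing the vectors $(t-b,\pm t_0\cdots t_n)$ gives smooth homeomorphisms from $\Delta^n$ onto the two hemispheres of $S^n$, which agree on the boundary. So two smooth simplices with equal boundaries in a manifold $Y$ define a continuous map $S^n\to Y$. A thin ball bundle $O\subset S^n\times Y$ around its graph is a manifold homotopy equivalent to $S^n$. Both simplices lift smoothly to $O$, with equal boundaries.

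Let $a,a'$ have the same boundary. Apply this construction to their base maps, with $Y$ their leaf. The pull-back of $A|_Y$ to $O$ is integrable: by hypothesis if $n=2$, and because $\pi_2(O)=0$ if $n\ge3$. Lift $a$ and $a'$ to a source fibre of an integration and apply the construction again. We obtain an $(n-1)$-connected manifold $O'$ and a morphism $TO'\to A$ through which $a$ and $a'$ factor with equal boundaries.

The pull-back of $E$ to $O'$ has vanishing periods. By Theorem \ref{thm:lie}(b) it has a flat splitting over $\Pair(O')$, with representation $F'$. As in Lemma \ref{lem:diff}, we get a morphism $\psi$, with $\psi_0=\id$, from $F'$ to $\Hol$ on the smooth simplices of $O'$. On an $n$-simplex, the equation saying that $\psi$ is a morphism expresses $\Hol_n$ in terms of $\psi_n$, of $F'$ at the vertices, and of data on proper faces. But $\psi_n$ has degree $-n$, so it is zero.
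\end{proof}

\subsection{Integrability and obstructions}

\begin{theorem}\label{thm:main}
Let $A$ be a Lie algebroid, let $n\ge2$, and let $E$ be an $n$-term representation up to homotopy of $A$. The following are equivalent:
\begin{enumerate}
\item[(i)] $E$ integrates to an $(n-1)$-truncated \'etale integration of $A$.
\item[(ii)] $\Per_\sigma(E)=0$ for every $A$-sphere $\sigma:TS^n\to A$ and, if $n=2$, $A$ is integrable.
\end{enumerate}
The integration in (i) can be taken to be a Lie $n$-groupoid that depends only on $A$ and $n$.
\end{theorem}
\begin{proof}
Assume (ii), and take $X$ from Proposition \ref{prop:X}. Put $X'_k=X_k$ for $k<n$, and let $X'_n$ be the set of boundaries of elements of $X_n$. For $k>n$, let $X'_k$ consist of all compatible boundaries in $X'_{k-1}$.

A point of $X_n$ determines a germ of map $\Lambda^n_jX\to X_{n-1}$, giving the missing face. Two points with the same boundary determine the same germ. For $n\ge3$, the two germs have the same value and the same faces, and $X_{n-1}$ is \'etale over its horn spaces. For $n=2$, both lift the multiplication or division of $\G(A)$ along $X_1\to\G(A)$, which is \'etale by versality. Hence $X'_n$ is a manifold, \'etale over the horn spaces, and $X_n\to X'_n$ is a surjective local diffeomorphism. It is Hausdorff because it injects continuously into $X_{n-1}^{n+1}$.

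An $(n+1)$-horn in $X'$ lifts to $X$, smoothly near any given horn. So it has a filler depending smoothly on it, and the filler is unique because $n$-simplices of $X'$ are determined by their boundaries. Horns of higher dimension contain the $n$-skeleton and have unique fillers. Thus $X'$ is a Lie $n$-groupoid with the same germ as $X$, and $\pi_k(X')=0$ for $k\ge n$. If $n=2$, the homotopy relation is open in $X_1\times_{\G(A)}X_1$, so the fundamental groupoid is a Lie groupoid, \'etale over $\G(A)$. So $X'$ is $(n-1)$-truncated.

Let $F=\gamma^*\Hol$. By Lemma \ref{lem:bdry}, $F_n$ descends to $X'_n$, and $F_k=0$ for $k>n$ by degree. Equation \eqref{eq:rep} holds on $X'_k$ for $k\le n+1$, because these simplices lift to $X$. For $k>n+1$ it is trivial by degree. So $F$ is a representation of $X'$, and $\Psi F\cong E$ by Lemma \ref{lem:diff}.

Conversely, assume (i), with $E\cong\Psi F$ for a representation $F$ of $X$. If $n=2$, the fundamental groupoid of $X$ integrates $A$. By Lemma \ref{lem:r} for germs, there is a germ of morphism $\varphi:F\to\M$, and we may assume that $\ev\varphi_0=\id$.

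Let $\sigma$ be an $A$-sphere based at $x$. Its local developments give a morphism from the germ of $\Pair(S^n)$ to $U$, along which we pull back $F$ and $\varphi$. Take a fine ordered triangulation $\Sigma$ of $S^n$ having the base point as a vertex. We get a simplicial map $\Sigma\to X$. Substituting vertices of $\Sigma$ for the variables $u_i$ in $\varphi$ gives a chain map
\[C(\Sigma;F)\longrightarrow\check C\bigl(\mathcal U;\Omega(\sigma^*E)\bigr)\]
into the \v Cech--de Rham complex of the cover $\mathcal U$ by open stars. It commutes with evaluation at the base point.

Since $X$ is Kan and $\pi_n(X)=0$, the map $\Sigma\to X$ extends to the cone $\widehat\Sigma$. By \eqref{eq:rep} and the Kan condition, the $F_1$ make the cohomology of $(E,\partial)$ a local system on $\widehat\Sigma$. As $\widehat\Sigma$ is contractible, filtering by cochain degree shows that evaluation $C(\widehat\Sigma;F)\to E_x$ is a quasi-isomorphism.

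This evaluation factors through the \v Cech--de Rham complex. The inclusion of $\Omega(S^n;\sigma^*E)$ in that complex is a quasi-isomorphism, by partitions of unity. Hence $\ev:\Omega(S^n;\sigma^*E)\to E_x$ is surjective in cohomology. Being also a surjection of complexes of vector spaces, it has a chain section $\beta$. Then $D\beta=0$ and $\ev\beta=\id$, so \eqref{eq:per} gives $\Per_\sigma(E)=0$.
\end{proof}

\begin{corollary}\label{cor:all}
For $n\ge2$, every Lie algebroid has an $n$-truncated \'etale integration to which all its $n$-term representations up to homotopy integrate.
\end{corollary}
\begin{proof}
Regard $E$ as an $(n+1)$-term representation with $E^{-n}=0$. Its periods over $(n+1)$-spheres lie in the zero vector space.
\end{proof}

\begin{remark}[Length two]
Let $X$ be $1$-truncated, with fundamental groupoid $G$, and let $F$ be a $2$-term representation of $X$. The formulas of \cite{GM2} multiply elements of $\mathbf t^*E^{-1}\oplus\mathbf s^*E^0$ over $X_1$, once an edge above the product in $G$ is chosen; the triangle is then unique. Equation \eqref{eq:rep} for $k=3$ is associativity. Multiplication by units identifies the fibres over edges with the same image in $G$. The quotient is a $\mathcal{VB}$-groupoid over $G$, whether or not $G$ is Hausdorff. In this way the case $n=2$ of Theorem \ref{thm:main} gives back the integration of $\mathcal{VB}$-algebroids in \cite{CBO}.
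\end{remark}

The last example shows that, beyond length two, the iterated terms in the period cannot be omitted.

\begin{example}[A Hopf invariant]
Let $A=TS^2$, and let $E$ have generators $\epsilon_0,\epsilon_1,\epsilon_2$ of degrees $0,-1,-2$, with $D\epsilon_0=\epsilon_1\mathrm{vol}$, $D\epsilon_1=\epsilon_2\mathrm{vol}$ and $D\epsilon_2=0$. Here $\omega_3=0$. Pull $E$ back along the Hopf map $S^3\to S^2$. A closed extension $\epsilon_0+\epsilon_1\alpha+\epsilon_2\beta$ of $\epsilon_0$ would satisfy $d\alpha=\mathrm{vol}$ and $d\beta=-\alpha\wedge d\alpha$. This is impossible, because the Hopf invariant is not zero. So $o_0\ne0$ for $\Pair(S^3)$, and by Theorem \ref{thm:lie}(b) some period of $E$ is not zero. Thus $E$ integrates to a $3$-truncated \'etale integration of $TS^2$, but to no $2$-truncated one.
\end{example}

\begin{thebibliography}{99}
\bibitem{AC1} C. Arias Abad, M. Crainic, \emph{Representations up to homotopy of Lie algebroids}, J. Reine Angew. Math. 663 (2012), 91--126.
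\bibitem{AC2} C. Arias Abad, M. Crainic, \emph{Representations up to homotopy and Bott's spectral sequence for Lie groupoids}, Adv. Math. 248 (2013), 416--452.
\bibitem{AS1} C. Arias Abad, F. Sch\"atz, \emph{Deformations of Lie brackets and representations up to homotopy}, Indag. Math. 22 (2011), 27--54.
\bibitem{AS2} C. Arias Abad, F. Sch\"atz, \emph{The $A_\infty$ de Rham theorem and integration of representations up to homotopy}, Int. Math. Res. Not. (2013), 3790--3855.
\bibitem{BS} J. Block, A. Smith, \emph{A Riemann--Hilbert correspondence for infinity local systems}, arXiv:0908.2843.
\bibitem{BO} O. Brahic, C. Ortiz, \emph{Integration of $2$-term representations up to homotopy via $2$-functors}, arXiv:1608.00664.
\bibitem{CBO} A. Cabrera, O. Brahic, C. Ortiz, \emph{Obstructions to the integrability of $\mathcal{VB}$-algebroids}, arXiv:1403.1990.
\bibitem{CdH} A. Cabrera, M. del Hoyo, \emph{Geometric differentiation of simplicial manifolds}, arXiv:2602.09885.
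\bibitem{C} M. Crainic, \emph{Differentiable and algebroid cohomology, van Est isomorphisms, and characteristic classes}, Comment. Math. Helv. 78 (2003), 681--721.
\bibitem{CF} M. Crainic, R. L. Fernandes, \emph{Integrability of Lie brackets}, Ann. of Math. 157 (2003), 575--620.
\bibitem{GM1} A. Gracia-Saz, R. Mehta, \emph{Lie algebroid structures on double vector bundles and representation theory of Lie algebroids}, Adv. Math. 223 (2010), 1236--1275.
\bibitem{GM2} A. Gracia-Saz, R. Mehta, \emph{$\mathcal{VB}$-groupoids and representation theory of Lie groupoids}, J. Symplectic Geom. 15 (2017), 741--783.
\bibitem{H} A. Henriques, \emph{Integrating $L_\infty$-algebras}, Compos. Math. 144 (2008), 1017--1045.
\bibitem{HP} S. Holtrop, J. Pedregal, \emph{Higher holonomy for higher Lie algebroid connections on graded vector bundles}, arXiv:2611.09300.
\bibitem{I} K. Igusa, \emph{Iterated integrals of superconnections}, arXiv:0912.0249.
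\bibitem{KS} M. Kashiwara, P. Schapira, \emph{Sheaves on manifolds}, Springer, 1990.
\bibitem{La} J. Lackman, \emph{The van Est map on geometric stacks}, arXiv:2205.02109.
\bibitem{LM} D. Li-Bland, E. Meinrenken, \emph{On the van Est homomorphism for Lie groupoids}, arXiv:1403.1191.
\bibitem{N} J. Nuiten, \emph{Lie algebroids in derived differential topology}, PhD thesis, Utrecht, 2018.
\bibitem{SS} P. \v Severa, M. \v Sira\v n, \emph{Integration of differential graded manifolds}, Int. Math. Res. Not. (2020), 6769--6814.
\bibitem{TZ} H.-H. Tseng, C. Zhu, \emph{Integrating Lie algebroids via stacks}, Compos. Math. 142 (2006), 251--270.
\bibitem{Z} C. Zhu, \emph{Lie II theorem for Lie algebroids via higher groupoids}, arXiv:math/0701024.
\end{thebibliography}

\end{document}
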